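\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtheorem{prob}{Problem}

\newcommand{\Ord}{\mathrm{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Exch}{\mathrm{Alg.Exchange}}
\newcommand{\Sort}{\mathrm{Alg.Sort}}
\newcommand{\Trade}{\mathrm{Alg.Trade}}

\begin{document}

\begin{center}
{\Large A Short Proof of the $\Ord(N^2\log N)$ Bound\\[3pt]
for Pebble Motion on Trees}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the pebble motion problem, labeled pebbles on a graph must be brought
to prescribed positions by sliding them, one at a time, onto free
neighboring vertices.

Nakamigawa and Sakuma proved that, for $n$ pebbles on a tree with $N$
vertices and maximum isthmus size $k$, a solution of length
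$\Ord(nN+n^2\log(1+\min\{n,k\}))$ can be computed within the same time
bound. We give a short, self-contained proof of this theorem. It runs
bubble sort in a recursive order and leaves every displaced pebble where
it is until it gets in the way. It needs neither a centroid decomposition
nor a separate algorithm for boards with many blanks.

We also show that the bound is best possible. In particular, the
worst-case shortest solution length on trees is $\Theta(N^2\log N)$, as
Nakamigawa and Sakuma conjectured.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{intro}

\subsection{Definition of the Problem}

The \textit{board} is a tree $G$ with $N$ vertices and diameter $\D(G)$.
It carries $n$ labeled pebbles, where $1\le n<N$. A
\textit{configuration} puts the pebbles on distinct vertices, and the
remaining vertices are \textit{blank}. In a \textit{move}, one pebble
slides along an edge onto a blank vertex.

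An \textit{instance} prescribes two configurations $f$ and $g$. It is
\textit{feasible} if some sequence of moves, called a \textit{solution
sequence}, leads from $f$ to $g$. We write $\OPT(N)$ for the least number
of moves that suffices for all feasible instances on trees with $N$
vertices.

\subsection{Background}

Kornhauser, Miller, and Spirakis~\cite{KMS} showed that on general graphs
the worst feasible instances take $\Theta(N^3)$ moves. On trees,
feasibility can be tested in linear time~\cite{AMPP}. Minimizing the
number of moves is $\mathcal{NP}$-hard~\cite{Geft}, although it is easy
for unlabeled pebbles~\cite{CLML}. The tree algorithm of Ardizzoni,
Saccani, Consolini, Locatelli, and Nebel~\cite{ASCLN} takes the length of
corridors into account, but its bound is still cubic in the worst case.

Nakamigawa and Sakuma~\cite{NS} pointed out a gap in the quadratic bound
claimed for trees in~\cite{KMS}, and proved $\OPT(N)=\Ord(N^2\log N)$.
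Their proof, the only one known to us, occupies Sections~4--7 and most of
the Appendix of~\cite{NS}. It first treats boards with $N\ge3n$, using
four routines and a case analysis at the centroid. A general board is then
cut into small subtrees by a centroid decomposition. Four further
procedures fill these subtrees and detach them, temporarily or
permanently. Along the way they re-root the decomposition and repair the
long isthmuses that detaching creates.

\subsection{Our Contributions}

Our main contribution is a new proof of their theorem, which uses no
earlier result on pebble motion.

\medskip\noindent
\textbf{Theorems~\ref{main} and~\ref{all} (informal).}
\textit{On a tree with $N$ vertices, any feasible instance can be solved
with $\Ord(N^2\log N)$ moves and in $\Ord(N^2\log N)$ time.}
\medskip

A separate counting argument settles Conjecture~1 of~\cite{NS}.

\medskip\noindent
\textbf{Theorem~\ref{lower} (informal).}
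\textit{Some feasible instances on trees need $\Omega(N^2\log N)$ moves.}

\subsection{High-level Technical Overview}

Two pebbles can change places only at a vertex of degree at least three.
Bringing a pebble there may force about $k$ others to step aside, where
$k$ is the maximum isthmus size. Restoring these pebbles after each
exchange would be too expensive, so we leave them where they are until a
later exchange requires them to move.

This pays off if successive exchanges tend to be close together. We number
the places along a tour of the tree and run bubble sort, reordering its
comparisons recursively. At each scale $s=1,2,4,\dots$, the comparisons
then form $\Ord((n/s)^2)$ consecutive batches, each confined to $\Ord(s)$
places. A step that is made and undone within one batch is determined by
one of these places and one of $\Ord(\min\{s,k\})$ edges. Hence scale $s$
costs $\Ord(n^2\min\{1,k/s\})$ moves, and summing over the scales gives
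the logarithm. This sorts either side of a longest isthmus, and a simple
halving recursion passes pebbles between the two sides.

Several ingredients are borrowed. The exchange at a branch vertex is
classical~\cite{KMS,LB}. The numbering is the familiar one behind
Sekanina's theorem on cubes of trees~\cite{Sek}, and the recursive
reordering is a standard device in cache-oblivious
algorithms~\cite{FLPR,FS}. For boards with many blanks, \cite{NS} already
obtains the logarithm from four subproblems of half size, and crosses a
long isthmus by a halving recursion. Our lower bound repeats the model tree
proposed in~\cite{NS} periodically, and counts in the manner of lower
bounds for memory hierarchies~\cite{HK,AACS}.

\subsection{Organization}

Section~\ref{pre} fixes terminology and Section~\ref{results} states the
results. Theorem~\ref{main} is proved in Sections~\ref{oneside}
and~\ref{mainproof}. The supplementary Theorems~\ref{all} and~\ref{lower}
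are proved in Sections~\ref{allproof} and~\ref{lowerproof}, and
Section~\ref{final} closes with some remarks. Three standard lemmas are
proved in the Appendix.

\section{Preliminaries}\label{pre}

\subsection{Feasibility and isthmuses}

An \textit{isthmus} of the tree $G$ is a path that consists of cut vertices
and whose inner vertices have degree two in $G$. Every subpath of an
isthmus is an isthmus. Let $k=k(G)$ be the largest number of vertices in an
isthmus, with $k=1$ if there is none. The following theorem explains the
role of $k$, but we do not use it.

\medskip\noindent
\textbf{Theorem A} (Kornhauser, Miller, and Spirakis~\cite{KMS}).
\textit{On a tree with at least two blanks, all configurations are
mutually reachable if and only if $n+k<N$.}

\begin{prob}[\textsc{Pebble Motion Problem on Trees}]\label{PMT}\hfill
\begin{description}
\item[\normalfont\itshape Instance] A tree $G$ with $N$ vertices and two
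configurations $f,g$ of $n$ pebbles, where $n+k(G)<N$.
\item[\normalfont\itshape Task] Find a solution sequence from $f$ to $g$.
\end{description}
\end{prob}

\subsection{Rooted trees}

When $G$ is rooted, $x^i$ denotes the ancestor of $x$ at distance $i$, so
$x^0=x$ and $x^1$ is the parent of $x$. If $x$ is a proper ancestor of $y$,
then $x$ is \textit{above} $y$ and $y$ is \textit{below} $x$.
\textit{Siblings} are distinct vertices of $G$ with the same parent.
Running times refer to the unit-cost random access machine.

\section{Results}\label{results}

\begin{thm}[Nakamigawa and Sakuma~\cite{NS}]\label{main}
Every instance of Problem~\ref{PMT} has a solution sequence of length
\[
\Ord\bigl(n\D(G)+n^2\log(1+\min\{n,k\})\bigr),
\]
which can be computed in time
$\Ord\bigl(N+n\D(G)+n^2\log(1+\min\{n,k\})\bigr)$.
\end{thm}

Both bounds are $\Ord(nN+n^2\log(1+\min\{n,k\}))$, which is the statement
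of Theorem~1 in~\cite{NS}. The sharper form with the diameter also appears
there. That paper extends the bound to all feasible instances by appealing
to a decomposition from~\cite{KMS}. We prove the extension directly.

\begin{thm}\label{all}
The bounds of Theorem~\ref{main} hold for every feasible instance on a
tree, even when $n+k\ge N$.
\end{thm}

\begin{thm}\label{lower}
For all $n,k\ge2$ there is an instance of Problem~\ref{PMT} with $n$
pebbles, $k(G)=k$ and $N=\Theta(n+k)$, all of whose solution sequences have
length $\Omega\bigl(nN+n^2\log(1+\min\{n,k\})\bigr)$. Moreover,
$\OPT(N)=\Theta(N^2\log N)$.
\end{thm}

\section{Permuting the Pebbles below a Blank Path}\label{oneside}

In this section $G$ is rooted and $b\ge2$ is an integer. A vertex $c$ is a
\textit{gate} if the path $c\,c^1\cdots c^{b-1}$ exists and is an isthmus.
For Theorem~\ref{main} we shall take $b=k+1$, and then there are no gates.

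\begin{thm}\label{side}
Let $v$ be a vertex with at least two children such that
$v,v^1,\dots,v^{b-1}$ exist and are blank. Let $X$ be a set of $m$ occupied
vertices below $v$ such that $X\cup\{v\}$ is connected and no gate in $X$
has a child in $X$. Then any permutation of the pebbles on $X$, fixing all
other pebbles, can be carried out with $\Ord(m^2\log(1+\min\{m,b\}))$
moves. Given the rooted tree, the moves can be computed within the same
bound.
\end{thm}

We may assume that every vertex below $v$ is occupied: imagine dummy
pebbles on the blank ones, and omit their moves from the output.

We call the vertices of $X$ \textit{slots}. For a slot $x$, let
$\lambda(x)$ be the least $\ell\ge0$ such that $x^\ell$ has a sibling.
Since $v$ has at least two children, $\lambda(x)$ exists and
$x^{\lambda(x)}$ is a slot. If a slot $y$ is a child of a slot $c$, then
\begin{equation}\label{lam}
\lambda(y)\le\lambda(c)+1\le b-2 .
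\end{equation}
Indeed, $\lambda(y)$ is $0$ if $y$ has a sibling and $\lambda(c)+1$
otherwise. Also $c\,c^1\cdots c^{\lambda(c)+1}$ is an isthmus, and it has
fewer than $b$ vertices because $c$ is not a gate.

\subsection{Heights}

Each vertex $x$ below $v$ will \textit{own} one pebble, initially the one
standing on it. This pebble is kept on $x^{h(x)}$, where
$h(x)\in\{0,\dots,b\}$ is the \textit{height} of $x$. Initially $h=0$. We
call $x$ \textit{raised} if $h(x)>0$. The function $h$ is
\textit{admissible} if the raised vertices form a possibly empty path of
slots descending from a child of $v$, and $h$ does not increase down this
path.

An admissible $h$ never puts two pebbles on one vertex. The pebbles of the
raised slots stand at distinct depths on the path from $v^{b-1}$ to the
lowest raised slot, and no other pebble stands on that path.

\begin{la}\label{heights}
One can pass from an admissible $h$ to an admissible $h'$, keeping all
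owners, in $\sum_x|h(x)-h'(x)|$ moves, each of which changes one height by
one.
\end{la}

\begin{proof}
The pointwise minimum $h''$ of $h$ and $h'$ is admissible. Decrease $h$ to
$h''$ one unit at a time, always at the lowest slot where the two differ.
All intermediate functions are admissible, so every step is a legal move.
Then perform the corresponding sequence for $h'$ backward.
\end{proof}

\subsection{Exchanging two pebbles}

The next procedure lifts the pebble of $y$ to a branching, clears two
vertices above it, and makes an exchange. It does not restore the heights
afterward.

\begin{alg}[$\Exch(y,\ell,z)$]\hfill
\begin{description}
\item[\normalfont\slshape Input] A slot $y$, an integer $0\le\ell\le b-2$
such that $y^\ell$ is a slot, and a sibling $z$ of $y^\ell$.
\item[\normalfont\slshape Output] Moves that interchange the pebbles owned
by $y$ and $z$.
\end{description}
\begin{enumerate}
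\item Use Lemma~\ref{heights} to replace the current heights $h$ by
\[
h'(x)=\begin{cases}
\max\{h(x),\ell+2\}&\text{if $x$ is a slot above $y$,}\\
\ell&\text{if $x=y$,}\\
\min\{h(x),\ell\}&\text{if $x$ is below $y$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item Make the six moves
\[
y^\ell\to y^{\ell+1}\to y^{\ell+2},\qquad
z\to y^{\ell+1}\to y^\ell,\qquad
y^{\ell+2}\to y^{\ell+1}\to z,
\]
and interchange the owners of the two pebbles moved.
\end{enumerate}
\end{alg}

The function $h'$ is admissible. After Step~1 the pebble of $y$ is on
$y^\ell$, and that of $z$ is on $z$. The pebbles of the slots above $y$ are
above $y^{\ell+2}$, and those of the slots below $y$ are below $y^\ell$.
Hence $y^{\ell+1}$ and $y^{\ell+2}$ are blank, and Step~2 is legal.

We can now \textit{swap} two neighboring slots, that is, interchange their
pebbles while all other pebbles keep their owners.
\begin{itemize}
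\item To swap sibling slots $y$ and $z$, call $\Exch(y,0,z)$.
\item To swap a slot $c$ with a child $y\in X$, choose a sibling $z$ of
$c^{\lambda(c)}$ and call in turn
\begin{gather*}
\Exch(c,\lambda(c),z),\qquad \Exch(y,\lambda(c)+1,z),\\
\Exch(c,\lambda(c),z).
\end{gather*}
These calls are allowed by~\eqref{lam}, and $(c\;z)(y\;z)(c\;z)=(c\;y)$.
\end{itemize}
No other calls will be made. Thus every call $\Exch(y,\ell,z)$ satisfies
\begin{equation}\label{ell}
\ell\ge\lambda(y),\qquad\text{and}\qquad
\ell\le\lambda(y^1)+1\ \text{ if $y^1$ is a slot.}
\end{equation}

A \textit{rise} $(x,j)$ is a move that changes $h(x)$ from $j-1$ to $j$,
and a \textit{fall} $(x,j)$ is a move that changes it from $j$ to $j-1$. A
rise $(x,j)$ is \textit{exceptional} if it occurs in a call
$\Exch(x,\ell,z)$ with $\ell>\lambda(x)$. The following lemma is the key to
the count. It says that calls near $x$ can move the pebble of $x$ back and
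forth only at heights near $\lambda(x)$.

\begin{la}\label{local}
Suppose that $\Exch(y,\ell,z)$ makes a nonexceptional rise $(x,j)$ and that
$\Exch(y',\ell',z')$ makes a fall $(x,j)$. Then $y$ is equal to or below
$x$, the slot $y'$ is not below $x$, and
\[
\lambda(x)-\dist(x,y')<j\le\lambda(x)+\dist(x,y)+2 .
\]
\end{la}

\begin{proof}
The assertions on $y$ and $y'$, and the bound $j\le\ell+2$, can be read off
from Step~1. If $y=x$, then $\ell=\lambda(x)$ because the rise is not
exceptional. If $y$ is below $x$, then \eqref{ell} and \eqref{lam} give
$\ell\le\lambda(y^1)+1\le\lambda(x)+\dist(x,y)$. This proves the upper
bound.

Put $d=\dist(x,y')$. The lower bound is trivial if $d\ge\lambda(x)$.
Otherwise none of $x,x^1,\dots,x^d$ has a sibling, so $y'=x^d$ and
$\lambda(y')=\lambda(x)-d$. Step~1 then does not lower $h(x)$ to less than
$\ell'$, and therefore $j>\ell'\ge\lambda(y')=\lambda(x)-d$.
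\end{proof}

\subsection{The sorting algorithm}

\paragraph{The order of the slots.}
Search the tree $X\cup\{v\}$ depth first from $v$, writing down each slot
when it is entered and again when it is left. Call the resulting list
$w_1,\dots,w_{2m}$ the \textit{tour}. Consecutive entries are equal, or
siblings, or parent and child. The entries between the two occurrences of
$x$ are exactly the slots below $x$, each written twice. So the two
occurrences have indices of opposite parity, and
\[
x_a:=w_{2a-1}\qquad(a=1,\dots,m)
\]
lists every slot once.

If $w_{2a}\in\{x_a,x_{a+1}\}$, one swap interchanges the pebbles of $x_a$
and $x_{a+1}$. Otherwise the three swaps $(x_a\;w_{2a})$,
$(w_{2a}\;x_{a+1})$, $(x_a\;w_{2a})$ do so. In both cases there are at most
nine calls of $\Exch$, and their first arguments lie in
$\{w_{2a-1},w_{2a},w_{2a+1}\}$.

\paragraph{The order of the comparisons.}
A \textit{comparison at position $a$} puts the $a$th and $(a+1)$st terms of
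a sequence in increasing order. Let $M$ be the power of two with
$m\le M<2m$. In an $M\times M$ array indexed from $0$, write a comparison
at position $j-i$ into each cell $(i,j)$ with $0\le i<j<m$. Each position
occurs fewer than $m$ times.

The \textit{squares} are the whole array and, recursively, the four
quadrants of every square with more than one cell. The positions in a
square of side $s$ lie among $2s-1$ consecutive integers. The
\textit{quadrant order} traverses a square by traversing its upper left,
upper right, lower left and lower right quadrants in turn, each
recursively.

\begin{la}\label{bubble}
Performed in quadrant order, these comparisons sort every sequence of
length $m$.
\end{la}

This is bubble sort with some commuting steps reordered; see the Appendix.

\begin{alg}[$\Sort(X)$]\hfill
\begin{description}
\item[\normalfont\slshape Input] The data of Theorem~\ref{side} and a
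permutation of the pebbles on $X$.
\item[\normalfont\slshape Output] Moves that carry out the permutation.
\end{description}
\begin{enumerate}
\item For each $a$, give the key $a$ to the pebble destined for $x_a$.
\item Go through the comparisons in quadrant order. At position $a$, if
the pebbles owned by $x_a$ and $x_{a+1}$ have their keys in the wrong
order, interchange them as above.
\item Return to $h=0$ by Lemma~\ref{heights}.
\end{enumerate}
\end{alg}

\subsection{Correctness and complexity}

\begin{proof}[Proof of Theorem~\ref{side}]
$\Sort(X)$ is correct by Lemma~\ref{bubble}. It makes $\Ord(m^2)$ calls of
$\Exch$. Apart from six moves per call, every move is a rise or a fall. For
fixed $(x,j)$, rises and falls alternate, beginning with a rise and ending
with a fall. Match each rise with the next fall. It suffices to count the
rises, and we do so in three groups.

\medskip\noindent
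\textit{Rises matched with a fall in Step~3.}
Every call has $\ell<m$, because $y,y^1,\dots,y^\ell$ are slots. So no
height exceeds $m+1$, and this group has at most $m(m+1)$ rises.

\medskip\noindent
\textit{Exceptional rises.}
These occur only when a slot $c$ with at least two children in $G$ is
swapped with a child. Such a swap contains at most $\lambda(c)+1$ of them.
At most two consecutive pairs in the tour consist of $c$ and a child of
$c$. Each pair serves a single position and is swapped at most twice per
comparison, so $c$ is swapped with a child fewer than $4m$ times.

For different such $c$, the paths $c\,c^1\cdots c^{\lambda(c)}$ are
disjoint subsets of $X$, since all their vertices except the lowest have
exactly one child. Hence $\sum_c(\lambda(c)+1)\le m$, and this group has at
most $4m^2$ rises.

\medskip\noindent
\textit{All other rises.}
Such a rise and its fall each occur during a comparison. Charge the rise to
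the smallest square containing both comparisons.

Fix a square $Q$ of side $s$. The first arguments of all calls made in $Q$
lie in a stretch $W$ of fewer than $4s$ consecutive entries of the tour.
Let a rise $(x,j)$ be charged to $Q$, and let $y,y'\in W$ be as in
Lemma~\ref{local}. Unless $x\in\{y,y'\}$, the entry $y$ lies between the
two occurrences of $x$ and the entry $y'$ does not. So in every case $x$
occurs in $W$, which leaves at most $4s$ choices for $x$. Any two entries
of $W$ are at distance less than $8s$ in $G$. By Lemma~\ref{local}, each
$x$ therefore allows at most $\min\{17s,b\}$ values of $j$.

Each pair $(x,j)$ is charged to $Q$ at most four times. Indeed, if $s>1$,
a charged rise lies in an earlier quadrant of $Q$ than its fall, and this
can happen only three times. If $s=1$, there are at most nine calls, each
containing at most one rise or fall $(x,j)$.

There are $(M/s)^2$ squares of side $s$, so the size of this group is at
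most
\[
\sum_{s=1,2,4,\dots,M}\Bigl(\frac Ms\Bigr)^2\cdot16s\min\{17s,b\}
=\Ord\Bigl(m^2\sum_{s=1,2,4,\dots,M}\min\Bigl\{1,\frac bs\Bigr\}\Bigr).
\]
The last sum has at most $1+\log_2\min\{M,b\}$ terms with $s\le b$, and its
other terms add up to at most $2$. This proves the bound on the number of
moves.

\medskip\noindent
\textit{Running time.}
The tour and $\lambda$ take $\Ord(m)$ time, and the tour answers ancestor
queries in constant time. Traversing the array takes $\Ord(m^2)$ time. Keep
the raised slots in an array indexed by depth, and store for each of them
the path to its pebble as a stack. By admissibility, the slots other than
$y$ whose heights change in $\Exch(y,\ell,z)$ form two unbroken runs. One
goes upward from $y^1$. The other lies in the array; it starts just below
$y$ if $y$ is raised, and otherwise ends at the lowest raised slot. Thus a
call takes constant time plus constant time per move.
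\end{proof}

\section{Board Trees: Proof of Theorem~\ref{main}}\label{mainproof}

We use a well-known fact about unlabeled pebbles (cf.~\cite{CDP,NS}), which
is proved in the Appendix.

\begin{la}\label{unlabeled}
From any configuration, the pebbles can be brought onto any given set of
$n$ vertices, in some order, with at most $n\D(G)$ moves and in time
$\Ord(N+n\D(G))$.
\end{la}

Moves are reversible. By applying the lemma to both $f$ and $g$, we may
therefore assume that they occupy the same set of vertices, and we are free
to choose this set.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Lambda=\log(1+\min\{n,k\})$. Since $N\ge3$, there is an isthmus $I$
with $k$ vertices. Let $u$ and $v$ be its ends, and choose distinct
vertices $u',v'$ outside $I$ that are adjacent to $u$ and $v$,
respectively. Root $G$ at $u'$. Let $R$ be the set of vertices below $v$,
and let $L$ be the set of all other vertices outside $I$. If $k=1$, then
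$G$ is a star and $L=\{u'\}$. If $k\ge2$, then $L$ is the set of vertices
below $u$ when $G$ is rooted at $v'$.

List $R$ as $v_0=v',v_1,v_2,\dots$ and $L$ as $u_0=u',u_1,u_2,\dots$, both
in order of distance from $I$. All of this takes $\Ord(N)$ time. Since
$|L|+|R|=N-k\ge n+1$, we can choose $0\le p<|L|$ and $0\le q<|R|$ with
$p+q+1=n$. We may assume that $f$ and $g$ both occupy
\[
u_p,\dots,u_1,\;v_0,\;v_1,\dots,v_q ,
\]
and we call these vertices the \textit{places} $-p,\dots,-1,0,1,\dots,q$.
Two operations are available.
\begin{itemize}
\item[(R)] \textit{For $1\le s\le q$, any permutation of the places
$0,\dots,s$ costs $\Ord(s^2\Lambda)$.}
The $k+1$ vertices of $I$ and $u'$ are blank. The vertex $v$ has at least
two children, since otherwise $v'$ would be a cut vertex prolonging $I$. So
Theorem~\ref{side} applies with $b=k+1$ and $X=\{v_0,\dots,v_s\}$.
\item[(L)] \textit{For $1\le s\le p$, any permutation of the places
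$-s,\dots,0$ costs $\Ord(s^2\Lambda+k)$.}
Slide the pebble on $v'$ through $I$ to $u'$, apply the mirror image of
(R), and slide the pebble now on $u'$ back to $v'$.
\end{itemize}
Here cost bounds both moves and time. The next procedure passes pebbles
through the common place $0$.

\begin{alg}[$\Trade(s)$]\hfill
\begin{description}
\item[\normalfont\slshape Input] An integer $1\le s\le\min\{p,q\}$.
\item[\normalfont\slshape Output] Moves that interchange the set of pebbles
on the places $1,\dots,s$ with the set on $-s,\dots,-1$, fixing all other
pebbles.
\end{description}
\begin{enumerate}
\item If $s=1$, apply the transpositions $(0,1)$, $(0,-1)$, $(0,1)$ by (R)
and (L), and stop.
\item Call $\Trade(\lceil s/2\rceil)$.
\item By (R) and (L), reverse the order of the pebbles on $1,\dots,s$ and
of those on $-s,\dots,-1$.
\item Call $\Trade(\lfloor s/2\rfloor)$.
\end{enumerate}
\end{alg}

Step~3 brings the pebbles not yet traded next to place $0$, so the
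procedure is correct. Its cost satisfies $T(1)=\Ord(k)$ and
\[
T(s)\le T(\lceil s/2\rceil)+T(\lfloor s/2\rfloor)+\Ord(s^2\Lambda+k),
\]
whence $T(s)=\Ord(s^2\Lambda+sk)$.

To solve the instance, first put the correct pebble on place $0$ by (R) or
(L). Now the number $r$ of pebbles that must go from positive to negative
places equals the number that must go the other way. If $r>0$, gather them
on $1,\dots,r$ and $-r,\dots,-1$ by (R) and (L), keeping place $0$ fixed,
and call $\Trade(r)$. Finish by sorting each side with (R) and (L). The
total cost is $\Ord(n^2\Lambda+nk)$. Since $k\le\D(G)$, adding the cost of
Lemma~\ref{unlabeled} proves the theorem.
\end{proof}

\section{Boards with Few Blanks: Proof of Theorem~\ref{all}}\label{allproof}

The next lemma is the classical obstruction behind Theorem~A, and is also
proved in the Appendix. The two \textit{sides} of an isthmus $J$ with at
least two vertices are the unions of the components of $G-V(J)$ attached to
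its two ends.

\begin{la}\label{barrier}
Let $J$ be an isthmus with $N-n\ge2$ vertices. Two mutually reachable
configurations in which $J$ is blank have the same set of pebbles on each
side of $J$.
\end{la}

\begin{proof}[Proof of Theorem~\ref{all}]
By Theorem~\ref{main} we may assume that $b:=N-n\le k$. If $b=1$, a
solution sequence is a walk of the blank, and stepping back along the edge
just used undoes a move. So it suffices to move the blank along the path to
its target.

Let $b\ge2$, and let $J$ be an isthmus with $b$ vertices and ends $u,v$. By
Lemma~\ref{unlabeled} we may assume that $J$ is blank in both $f$ and $g$.
Root $G$ at $u$. We arrange the pebbles below $v$ and fix all others; the
other side of $J$ is then treated in the same way.

Search the subtree of $v$ depth first. On entering a vertex $c\ne v$, slide
its pebble up to $c^b$, and on leaving $c$, slide that pebble back. The
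search takes at most $2nb$ moves and has no net effect. When it first
arrives at a vertex $c$, the blanks are exactly $c,c^1,\dots,c^{b-1}$, and
nothing below $c$ has been touched.

Run the search on both $f$ and $g$ up to its first arrival at a gate $c$.
By Lemma~\ref{barrier}, $f$ and $g$ have the same set of pebbles below $c$.
Let $X_c$ be the set of vertices for which $c$ is the nearest gate above
them. It consists of the vertices below $c$ that are not below any lower
gate. Hence $f$ and $g$ also have the same set of pebbles on $X_c$. As $v$
is a gate, these sets partition the vertices below $v$.

Now run the search on $f$. On first arriving at a gate $c$ with
$|X_c|\ge2$, use Theorem~\ref{side} to arrange $X_c$ as in $g$. The set
$X_c\cup\{c\}$ is connected, and no gate in $X_c$ has a child in $X_c$.
Moreover, $c$ has at least two children. Otherwise its only child $y$ would
have a child in $X_c$, and $y\,c\cdots c^{b-2}$ would be an isthmus, making
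$y$ a gate. So the theorem applies.

The gates and the sets $X_c$ are found in $\Ord(N)$ time. Since
$\sum_c|X_c|^2\le n^2$ and $b\le k\le\D(G)$, the stated bounds follow.
\end{proof}

\section{Sharpness: Proof of Theorem~\ref{lower}}\label{lowerproof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $d=k-1$, and let $t$ be the least multiple of $d$ with $t\ge2(n+k)$.
Take the path $0,1,\dots,t$, call the multiples of $d$ on it
\textit{junctions}, and attach one new leaf to each junction. This tree has
$k(G)=k$ and $t<N\le2(t+1)$. Pebble $i$ starts on vertex $i$ and must reach
vertex $t-i$, for $i=1,\dots,n$. The distances alone force
$n(t-n-1)\ge nt/2=\Omega(nN)$ moves.

Give each path vertex its number as a coordinate, and each attached leaf
the coordinate of its junction. Any two pebbles have to reverse their
order, so at some moment they have the same coordinate. This coordinate is
a junction.

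Fix an integer $s$ with $0\le s<\sigma:=\min\{d/2,(n-1)/4\}$. The
\textit{$s$-zone} of a junction consists of the vertices whose coordinates
differ from it by at most $s$. The $s$-zones are disjoint and have at most
$2s+2$ vertices each. Each of the $n(n-1)/2$ pairs of pebbles shares an
$s$-zone at some moment, and at most $ns\le n(n-1)/4$ pairs do so
initially. A move that enters an $s$-zone creates at most $2s+1$ such
pairs, and other moves create none. So at least $n(n-1)/(4(2s+1))$ moves
enter an $s$-zone.

Such a move ends at distance exactly $s$ from the nearest junction, so
different values of $s$ count different moves. The length of a solution
sequence is therefore at least
\[
\frac{n(n-1)}4\sum_{0\le s<\sigma}\frac1{2s+1}
=\Omega\bigl(n^2\log(1+\min\{n,k\})\bigr).
\]

Finally, given any large $N$, take $n=k=\lfloor N/10\rfloor$. The tree
above has at most $N$ vertices, and we lengthen the path beyond $t$, with
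no new junctions, until it has exactly $N$. The instance stays feasible and
the count is unaffected. Together with Theorem~\ref{all}, this gives
$\OPT(N)=\Theta(N^2\log N)$.
\end{proof}

\section{Concluding Remarks}\label{final}

The upper and lower bounds explain the logarithm in the same way. Each of
the scales $1,2,4,\dots$ up to about $\min\{n,k\}$ costs order $n^2$ moves,
and in the worst case this cost cannot be avoided. We have treated trees
only. The results of~\cite{NS} on general board graphs, and the
characterization of cubic complexity conjectured there, are not addressed
here.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\begin{proof}[Proof of Lemma~\ref{bubble}]
Row $i$ contains the positions $1,\dots,m-1-i$ from left to right, so
reading the array row by row is ordinary bubble sort. Suppose that $(i,j)$
precedes $(i',j')$ in this reading and that the two comparisons involve a
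common term, that is, $|(j-i)-(j'-i')|\le1$. If $i=i'$, then $j<j'$. If
$i<i'$, then $j'\ge j+(i'-i)-1\ge j$. Thus $i\le i'$ and $j\le j'$. In the
smallest square containing both cells, $(i,j)$ then lies in an earlier
quadrant than $(i',j')$. Hence the two orders disagree only on pairs of
comparisons with no common term, and such comparisons commute.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{unlabeled}]
Let $S$ be the given set. As long as some $a\notin S$ is occupied, some
$c\in S$ is blank. Let $a=a_1,\dots,a_t$ be the occupied vertices on the
path from $a$ to $c$, in order, and put $a_{t+1}=c$. For $i=t,\dots,1$,
slide the pebble on $a_i$ to $a_{i+1}$. This takes at most $\D(G)$ moves
and replaces $a$ by $c$ in the set of occupied vertices. At most $n$ rounds
are needed. Once $G$ is rooted, each path is found in $\Ord(\D(G))$ time by
following parents.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{barrier}]
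Let $A$ and $B$ be the sides, both full in the first configuration. Color
the pebbles on $A$ red and those on $B$ blue. We claim that at all times no
red pebble is on $B$, no blue pebble is on $A$, and the red pebbles on $J$
are nearer to $A$ than the blue ones. Only a red pebble entering $B$, or a
blue pebble entering $A$, could first violate this. But when a red pebble
stands on the end of $J$ next to $B$, all blue pebbles are on $B$ and fill
it, so the red pebble cannot enter. The other case is symmetric. When $J$
is blank again, $A$ therefore holds exactly the red pebbles.
\end{proof}

\end{document}
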